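\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\It}{\operatorname{Im}}
\newcommand{\wx}{\widetilde x}
\newcommand{\wL}{\widetilde L}
\newcommand{\Err}{\mathcal E}
\newcommand{\Sg}{\mathcal S_\gamma}

\title{\bf The exact convergence rate of the perfectly matched layer method for
transient acoustic-elastic interaction above an unbounded rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
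We study transient acoustic waves interacting with an elastic body above an unbounded
rough surface. The fluid is truncated by a planar perfectly matched layer (PML) that
combines real coordinate stretching with B\'erenger's absorption. Let $\wL$ be the stretched
thickness and $\Sigma$ the integrated absorption of the layer, and let the sound speed be one.
We prove that the worst relative energy error up to time $T$ is zero if $T\le2\wL$, and is
$(1+o(1))e^{-4\Sigma\wL/T}$ as $\Sigma\to\infty$ if $T>2\wL$. The upper and lower bounds
are explicit, lose no derivatives, and do not depend on the surface or the body.
They rest on a comparison of the Dirichlet-to-Neumann operators in the norm of the radiated
energy. We also bound the growth rate of possible instabilities, and find the asymptotically
smallest number of cells with which a discretized layer reaches a given accuracy.
\end{abstract}

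\section{Introduction}

An acoustic pulse travels through a fluid bounded below by an infinite rough surface, and
sets an immersed elastic body into vibration. The model is a transmission problem for the
wave and Lam\'e equations in an unbounded domain. We refer to \cite{BGL,GLZ} for the
time-domain analysis of such fluid-solid problems, and to \cite{CM05} for the radiation
condition above a rough surface.

In a computation the upper part of the fluid is usually replaced by a perfectly matched
layer (PML), a device due to B\'erenger \cite{Ber}. Rough surfaces are a difficult case,
because the layer must be planar and a planar layer hardly damps grazing waves. Even at a
fixed frequency, the global error bound of Chandler-Wilde and Monk \cite{CM09} is only
algebraic in the thickness.

In the time domain, exponential convergence is known for layers that enclose a bounded
region \cite{Chen,CW,BV}. For planar absorbing layers, Diaz and Joly \cite{DJ} estimated the
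error for a point source in a homogeneous medium; see also Hagstrom \cite{Hag}.
B\'ecache and Kachanovska \cite{BK} treated homogeneous waveguides with an arbitrary
nonnegative bounded damping function. B\'ecache, Kachanovska and Wess \cite{BKW} extended this to
homogeneous dispersive waveguides and studied the optimality of the rate. These convergence
results use explicit solutions for a homogeneous medium. It is also shown in \cite{BKW} that
a heterogeneity located away from the layer can make the PML unstable, so the presence of a
scatterer is a real obstruction.

Wei, Yang and Zhang \cite{WYZ} avoided this obstruction for the acoustic-elastic problem by
using a real stretching proportional to the final time $T$, as they did for Maxwell's
equations in \cite{WYZ2,WYZ3}. Their main result \cite[Theorem 3.4]{WYZ} bounds the
$L^2(0,T;H^1)$ error by the $H^3(0,T;L^2)$ norm of the source, times a factor that decays
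exponentially in the product of the thickness and the stretching parameter. The constant
depends on $T$ and on the geometry.

In this paper we determine the error for a class of layers containing both the layer of
\cite{WYZ} and B\'erenger's. Let the sound speed be one, let $\wL$ be the stretched thickness,
and let $\Sigma$ be the integral of the damping function. Write $\Err(T)$ for the worst relative
error in the energy norm up to time $T$, and set $\Lambda=4\Sigma\wL/T$.
Theorem \ref{main} states that $\Err(T)=0$ for $T\le2\wL$, and that for $T>2\wL$
\begin{equation}\label{intro}
e^{-\Lambda}\le\Err(T)\le\frac{Me^{-\Lambda}}{1-3Me^{-2\Lambda}},\qquad
M=\max\Big\{1,\frac{T}{\wL\sqrt\Lambda}\Big\}.
\end{equation}
The upper bound requires $\Lambda\ge1$ and a positive denominator. Once
$4\Sigma\ge(T/\wL)^3$, the two sides of \eqref{intro} differ by less than $0.2\%$, whatever the
surface and the body. For the layer of \cite{WYZ}, where $\Sigma=0$, the relative error is
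either exactly zero or at least one. To our knowledge, \eqref{intro} is the first convergence
result for a planar absorbing layer in the time domain with a general scatterer, and the first
to identify the worst-case error including its constant factor.

The vanishing of the error for $T\le2\wL$ is just finite speed of propagation. The exponent
$\Lambda$ is the one predicted by geometrical optics, and for homogeneous media rates of
this form go back to \cite{DJ}. The new step is to measure the error of the
Dirichlet-to-Neumann (DtN) operator against the energy flux of each mode. This shows that
the layer, although not dissipative, becomes so in a half-plane $\Rt s\ge\gamma$ with
$\gamma$ small. It can then be coupled to any conservative scatterer. We borrow three
tools: the parametrization of the vertical wavenumber by Hagstrom and Warburton \cite{HW},
the passage from positivity in the Laplace domain to finite time intervals by causality
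(see, e.g., \cite{BLS}), and lower bounds from waves concentrated on rays
(see \cite{Ral}, and \cite{GLS} for time-harmonic absorbing conditions).

The paper is organized as follows. Section \ref{sec2} describes the interaction problem and
its transparent boundary condition. Section \ref{sec3} introduces the PML problem and its DtN
operator and proves \eqref{intro}. Section \ref{sec4} treats discretized layers and lateral
truncation, and Section \ref{sec5} concludes. The Appendix lists the facts used about the
Laplace transform.

\section{The acoustic-elastic interaction problem}\label{sec2}

Write $x=(\wx,x_3)\in\R^2\times\R$. Let $\G_f$ be the graph of a bounded Lipschitz function
$f$ on $\R^2$, and let $\Om_f^+$ be the region above it. The elastic body is a bounded
Lipschitz domain $\Om$ with $\overline\Om\subset\Om_f^+$, boundary $\G$ and outer normal
$\bm n$. The fluid fills $\Om^c=\Om_f^+\setminus\overline\Om$. Fix $h>\sup f$ such that
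the plane $\G_h=\{x_3=h\}$ lies strictly above $\overline\Om$, and put
$\Om_h=\Om^c\cap\{x_3<h\}$.

We choose units in which the sound speed $c$ and the fluid density are one. The pressure $p$
and the displacement $\bm u$ vanish for $t\le0$ and satisfy
\begin{equation}\label{prob}
\begin{cases}
\rho_e\pa_t^2\bm u-\operatorname{div}\mathsf S(\bm u)=\bm0&\text{in }\Om,\\
\pa_t^2p-\Delta p=\pa_tg&\text{in }\Om^c,\\
\pa_np=-\bm n\cdot\pa_t^2\bm u,\quad \mathsf S(\bm u)\bm n=-p\bm n&\text{on }\G,\\
p=0&\text{on }\G_f.
\end{cases}
\end{equation}
Here $\mathsf S(\bm u)=\lambda(\operatorname{div}\bm u)\mathbb I+2\mu\bm\varepsilon(\bm u)$,
$\bm\varepsilon(\bm u)$ is the symmetric gradient, and $\rho_e$, $\mu$, $3\lambda+2\mu$ are
positive. Functions may be complex valued. We call $g$ \emph{admissible} if $g|_{t=0}=0$ and
\[
F:=\pa_tg\in C_0^\infty\big((0,\infty);L^2(\Om_h)\big).
\]
Less regular sources are covered by density (Remark \ref{remnorm}).

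It is convenient to work with $U=(p,\bm w)$, where $\bm w=\pa_t\bm u$. For a fluid region $G$
let $H_G=\{p\in H^1(G):p=0\text{ on }\G_f\}\times H^1(\Om)^3$. For $\Phi=(q,\bm v)\in H_G$ set
\begin{align*}
a_2(U,\Phi)&=\int_Gp\bar q+\rho_e\int_\Om\bm w\cdot\bar{\bm v},\qquad
a_1(U,\Phi)=\int_\G\big(p\,\bm n\cdot\bar{\bm v}-\bm n\cdot\bm w\,\bar q\big),\\
a_0(U,\Phi)&=\int_G\nabla p\cdot\nabla\bar q+\int_\Om\mathsf S(\bm w):\bm\varepsilon(\bar{\bm v}).
\end{align*}
The weak form of \eqref{prob} is, with $G=\Om^c$,
\begin{equation}\label{weak}
a_2(\pa_t^2U,\Phi)+a_1(\pa_tU,\Phi)+a_0(U,\Phi)=(F,q)\qquad\forall\,\Phi\in H_G,
\end{equation}
and the energy norm is
\[
E_G[U](t)=\big(a_2(\pa_tU,\pa_tU)+a_0(U,U)\big)^{1/2}.
\]
Since $\Rt a_1(U,U)=0$, testing \eqref{weak} with $\pa_tU$ gives, for any source in $L^2(\Om^c)$,
\begin{equation}\label{energy}
E_{\Om^c}[U](t)\le E_{\Om^c}[U](t_0)+\int_{t_0}^t\|F\|_{L^2}\,dt',\qquad t_0\le t .
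\end{equation}

Let $s=s_1+is_2\in\C_+=\{s_1>0\}$. A check denotes the Laplace transform in $t$. A hat denotes
the Laplace transform followed by the unitary Fourier transform in $\wx$. Put
$a=s^2a_2+sa_1+a_0$. By Korn's inequality, for every $\gamma>0$ there is $C>0$ such that
\begin{equation}\label{coer}
\Rt[\bar s\,a(U,U)]=s_1\big(|s|^2a_2(U,U)+a_0(U,U)\big)\ge C\|U\|_{H_G}^2,\qquad s_1\ge\gamma .
\end{equation}
The Lax--Milgram and Paley--Wiener theorems now give a unique solution
$U\in\Sg(H_{\Om^c})$ of \eqref{weak}. The space $\Sg$ of smooth causal functions with weight
$e^{-\gamma t}$ is defined in the Appendix.

Above $\G_h$ we have $\Delta\check p=s^2\check p$ and $\check p\in H^1$. Hence
\begin{equation}\label{uasr}
\hat p(s,\xi,x_3)=\hat p(s,\xi,h)e^{-\beta(x_3-h)},\qquad
\beta=\sqrt{s^2+|\xi|^2},\quad\Rt\beta>0,
\end{equation}
which is the radiation condition imposed in \cite{WYZ}. From now on the forms are taken over
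$G=\Om_h$, and we write $H=H_{\Om_h}$ and $E=E_{\Om_h}$. The restriction of $U$ satisfies
\begin{equation}\label{red}
a(\check U,\Phi)+\langle\beta\check p,q\rangle=(\check F,q)\qquad\forall\,\Phi\in H .
\end{equation}
Here $\beta$ acts as a Fourier multiplier, and $\langle\cdot,\cdot\rangle$ is the pairing of
$H^{-1/2}(\G_h)$ with $H^{1/2}(\G_h)$. The exact DtN operator is thus $\mathscr B=-\beta$.

We shall use throughout the quantities
\[
Y=\beta/s,\qquad y=\Rt Y,\qquad\tau=s_1/\Rt\beta .
\]
The representation of $\beta$ in the next lemma is that of \cite{HW}.

\begin{lemma}\label{lembeta}
For $s\in\C_+$ and $\xi\in\R^2$ we have $\beta=s_1/\tau+i\tau s_2$ and
\begin{equation}\label{Yest}
0<\tau\le1,\qquad \tau\le y,\qquad \frac{|Y|}{y}\le\frac1\tau,\qquad
\frac{|Y|^2}{y^2}\le1+\frac{y-\tau}{\tau^3}.
\end{equation}
\end{lemma}

\begin{proof}
The imaginary part of $\beta^2=s^2+|\xi|^2$ gives $\It\beta=\tau s_2$. The real part then gives
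$(1-\tau^2)(s_1^2/\tau^2+s_2^2)=|\xi|^2$, so $\tau\le1$. With $s=|s|e^{i\varphi}$,
\[
y=\tau^{-1}\cos^2\varphi+\tau\sin^2\varphi,\qquad \It Y=(\tau-\tau^{-1})\sin\varphi\cos\varphi .
\]
Thus $\tau\le y\le\tau^{-1}$ and $|Y|^2=y^2+(y-\tau)(\tau^{-1}-y)$. It follows that
$|Y|^2\le y/\tau$ and $|Y|^2\le y^2+(y-\tau)/\tau$. Divide by $y^2$ and use $y\ge\tau$.
\end{proof}

For functions on $\G_h\times\R$ and a fixed $\gamma>0$, define on the line $s_1=\gamma$
\[
\|\phi\|_+^2=\frac1{2\pi}\iint|s|^2y\,|\hat\phi|^2\,d\xi\,ds_2,\qquad
\|j\|_-^2=\frac1{2\pi}\iint y^{-1}|\hat j|^2\,d\xi\,ds_2 .
\]
The first norm is finite on $\Sg(H^{1/2}(\G_h))$, since $|s|^2y\le|s|(|s|+|\xi|)$.
It measures the radiated energy.

\begin{lemma}\label{lemrad}
The trace of $p$ on $\G_h$ satisfies $2\|p\|_+^2\le\sup_{t\ge0}E_{\Om^c}[U](t)^2$.
\end{lemma}

\begin{proof}
We have
$2\Rt\beta\,\Rt(\bar s\beta)=\Rt(\bar s\beta^2)+s_1|\beta|^2=s_1(|s|^2+|\xi|^2+|\beta|^2)$
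and $\Rt(\bar s\beta)=|s|^2y$. By \eqref{uasr},
\[
\gamma\int_h^\infty\big((|s|^2+|\xi|^2)|\hat p|^2+|\pa_{x_3}\hat p|^2\big)dx_3
=|s|^2y\,|\hat p(s,\xi,h)|^2 .
\]
Parseval's identity gives
$\|p\|_+^2=\gamma\int_0^\infty e^{-2\gamma t}\int_{x_3>h}(|\pa_tp|^2+|\nabla p|^2)\,dx\,dt$,
and the claim follows.
\end{proof}

\section{The time-domain PML problem}\label{sec3}

\subsection{The PML problem and its well-posedness}

The layer is $\{h<x_3<h+L\}$, and $\Om_{h+L}=\Om^c\cap\{x_3<h+L\}$. Let $\kappa\ge1$ and
$\sigma\ge0$ be bounded measurable functions of $x_3$, with $\kappa=1$ and $\sigma=0$ for
$x_3<h$. Define
\[
\alpha=\kappa+\frac\sigma s,\qquad \wL=\int_h^{h+L}\kappa\,dx_3,\qquad
\Sigma=\int_h^{h+L}\sigma\,dx_3 .
\]
B\'erenger's layer has $\kappa=1$, and the layer of \cite{WYZ} has $\sigma=0$. The PML problem
is obtained from \eqref{prob} by replacing the transformed wave equation with
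\begin{equation}\label{pml}
s^2\alpha\check p_{pml}-\alpha\Delta_{\wx}\check p_{pml}
-\pa_{x_3}\big(\alpha^{-1}\pa_{x_3}\check p_{pml}\big)=\check F\ \text{ in }\Om_{h+L},
\qquad \check p_{pml}=0\ \text{ on }\G_{h+L}.
\end{equation}
With two auxiliary fields, \eqref{pml} is the differential system
\begin{gather*}
\kappa\pa_t^2p_{pml}+\sigma\pa_tp_{pml}-\Delta_{\wx}(\kappa p_{pml}+\sigma\psi_1)
-\pa_{x_3}\psi_2=\pa_tg,\\
\pa_t\psi_1=p_{pml},\qquad\kappa\pa_t\psi_2+\sigma\psi_2=\pa_t\pa_{x_3}p_{pml}.
\end{gather*}

\begin{theorem}\label{thmwp}
Let $\gamma\ge1+\|\sigma/\kappa\|_\infty$. For admissible $g$ the PML problem has a unique
solution $U_{pml}=(p_{pml},\pa_t\bm u_{pml})$ in $\Sg\big(H_0^1(\Om_{h+L})\times H^1(\Om)^3\big)$,
where $H_0^1$ refers to zero traces on $\G_f\cup\G_{h+L}$.
\end{theorem}

\begin{proof}
For $s_1\ge\gamma$ we have $|\alpha|\le2\kappa$ and
\[
\Rt(\bar s\alpha)\ge\kappa s_1-\sigma\ge1,\qquad
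\Rt\frac{\bar s}{\alpha}=\frac{\kappa s_1+\sigma}{|\alpha|^2}\ge\frac1{4\kappa},\qquad
\Rt(\bar ss^2\alpha)\ge|s|^2 .
\]
The elastic and coupling terms are as in \eqref{coer}. So $\bar s$ times the sesquilinear form
of the problem is uniformly coercive. The Lax--Milgram solution is holomorphic in $s$ and
bounded by $C|s|\|\check F\|$, and the Paley--Wiener theorem applies.
\end{proof}

This argument allows growth at a rate as large as the damping itself. A much smaller
rate is obtained in Corollary \ref{corgrowth}.

\subsection{A DtN operator for the PML problem}

In the layer, $\hat p_{pml}$ is a combination of $\exp(\pm\beta\int_h^{x_3}\alpha)$ that vanishes
at $x_3=h+L$. Computing $\alpha^{-1}\pa_{x_3}\hat p_{pml}$ at $x_3=h$, we find that the DtN
operator of the layer is $\mathscr B_{pml}=-Z$, where
\begin{equation}\label{Z}
Z=\beta\,\frac{1+R}{1-R}
\end{equation}
and
\begin{equation}\label{R}
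R=\exp\big(-2\wL\beta-2\Sigma Y\big).
\end{equation}
Hence the restriction of $U_{pml}$ to $\Om_h\cup\Om$ satisfies, for large $s_1$,
\begin{equation}\label{redpml}
a(\check U_{pml},\Phi)+\langle Z\check p_{pml},q\rangle=(\check F,q)\qquad\forall\,\Phi\in H .
\end{equation}

We study \eqref{redpml} for any continuous reflection coefficient $R(s,\xi)$ on
$\C_+\times\R^2$ with the following two properties.
\begin{itemize}
\item[(R1)] $R$ is holomorphic in $s$, and $|R|\le e^{-2\wL\Rt\beta}$.
\item[(R2)] There is a function $r$ on $(0,1)$ such that, whenever $0<\theta<1$ and
$|\xi_0|^2=1-\theta^2$,
\[
\lim_{\omega\to+\infty}(e^{2\wL\beta}R)(s+i\omega,\xi-\omega\xi_0)=r(\theta)
\qquad\text{for all }(s,\xi).
\]
\end{itemize}
The coefficient \eqref{R} satisfies (R1) because $y>0$. It satisfies (R2) with
$r(\theta)=e^{-2\Sigma\theta}$, because $Y\to\theta$ in this limit (see \eqref{betalim}).
The exact problem \eqref{red} is the case $R=0$. By (R1) and $\Rt\beta\ge s_1$, we have
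$|Z|\le C_\gamma(|s|+|\xi|)$ for $s_1\ge\gamma>0$. Thus $Z$ is a holomorphic family of bounded
operators from $H^{1/2}(\G_h)$ to $H^{-1/2}(\G_h)$. We write $Z(\pa_t)$ for the corresponding
causal operator in time.

The quantity that governs the error is
\begin{equation}\label{delta}
\delta(\gamma)=\sup\Big\{\frac{|Y|}{y}\,|R|:\ s_1=\gamma,\ s_2\in\R,\ \xi\in\R^2\Big\}.
\end{equation}
By (R1) and \eqref{Yest},
\begin{equation}\label{delta0}
\delta(\gamma)\le\sup_{0<\tau\le1}\tau^{-1}e^{-2\wL\gamma/\tau}=e^{-2\wL\gamma}
\qquad\text{if }2\wL\gamma\ge1 .
\end{equation}

\begin{lemma}\label{lempos}
Assume {\rm(R1)} and $\delta=\delta(\gamma)<1/3$, and put $\eta=2\delta/(1-\delta)<1$. Then
\begin{align}
|Z-\beta|&\le\eta|s|y&&\text{for }s_1=\gamma,\label{Zerr}\\
\Rt(\bar sZ)&\ge(1-\eta)|s|^2y&&\text{for }s_1\ge\gamma .\label{Zpos}
\end{align}
For admissible $g$, problem \eqref{redpml} has a unique solution $U_{pml}\in\Sg(H)$.
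\end{lemma}

\begin{proof}
On $s_1=\gamma$ we have $|R|\le\delta$ and $|\beta R|\le\delta|s|y$. As $Z-\beta=2\beta R/(1-R)$,
this gives \eqref{Zerr}, and hence \eqref{Zpos} on that line. For fixed $\xi$, the function
$Z/s-(1-\eta)Y$ is holomorphic and bounded on $s_1\ge\gamma$. Its real part is the Poisson
integral of nonnegative boundary values, which proves \eqref{Zpos} in the half-plane.

By \eqref{coer} and \eqref{Zpos}, problem \eqref{redpml} is uniquely solvable for $s_1\ge\gamma$.
The solution is holomorphic near this closed half-plane and bounded by $C|s|\|\check F\|$.
Now apply the Paley--Wiener theorem.
\end{proof}

Functions whose Laplace transforms agree for large $s_1$ are equal. So this solution does not
depend on $\gamma$, and for \eqref{R} it is the restriction of the solution in Theorem \ref{thmwp}.

\begin{lemma}\label{lemapriori}
Under the assumptions of Lemma \ref{lempos}, let $V=(\phi,\bm z)\in\Sg(H)$,
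$F\in\Sg(L^2(\Om_h))$ and $j\in\Sg(H^{-1/2}(\G_h))$ satisfy, for all $\Phi\in H$,
\begin{equation}\label{inhom}
a_2(\pa_t^2V,\Phi)+a_1(\pa_tV,\Phi)+a_0(V,\Phi)+\langle Z(\pa_t)\phi,q\rangle
=(F,q)+\langle j,q\rangle .
\end{equation}
Then for every $t_0>0$,
\[
e^{-\gamma t_0}E[V](t_0)\le\frac{\|j\|_-}{\sqrt{2(1-\eta)}}+\|F\|_{L^1(0,t_0;L^2(\Om_h))}.
\]
\end{lemma}

\begin{proof}
Put $N(t)=e^{-\gamma t}E[V](t)$. Take $\Phi=e^{-2\gamma t}\pa_tV$ in \eqref{inhom} and integrate
the real part. Dropping the nonnegative term $\gamma\int_0^{t_0}N^2dt$, we get
\[
\tfrac12N(t_0)^2\le I+\int_0^{t_0}\|F\|N\,dt,\qquad
I=\Rt\int_0^{t_0}e^{-2\gamma t}\langle j-Z(\pa_t)\phi,\pa_t\phi\rangle\,dt .
\]
Let $\phi_0(t)=\phi(\min\{t,t_0\})|_{\G_h}$. Then $e^{-\gamma t}\phi_0\in H^1(\R;H^{1/2}(\G_h))$ and
$\pa_t\phi_0=0$ for $t>t_0$. By causality, $Z(\pa_t)\phi_0=Z(\pa_t)\phi$ for $t<t_0$. So we may
replace $\phi$ by $\phi_0$ in $I$ and integrate over $(0,\infty)$. Parseval's identity and
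\eqref{Zpos} give
\[
I\le\|j\|_-\|\phi_0\|_+-(1-\eta)\|\phi_0\|_+^2\le\frac{\|j\|_-^2}{4(1-\eta)} .
\]
Thus $N(t_0)^2\le\|j\|_-^2/(2(1-\eta))+2\int_0^{t_0}\|F\|N\,dt$ for all $t_0$. The quadratic
Gronwall inequality completes the proof.
\end{proof}

\subsection{The convergence rate of the time-domain PML solution}

The worst relative error up to time $T$ is
\begin{equation}\label{Err}
\Err(T)=\sup_g\ \frac{\max_{0\le t\le T}E[U-U_{pml}](t)}{\max_{0\le t\le T}E_{\Om^c}[U](t)},
\end{equation}
where $g$ runs over the admissible sources that do not vanish identically on $(0,T)$. By
\eqref{energy}, the denominator is at most $\|\pa_tg\|_{L^1(0,T;L^2(\Om_h))}$.

We begin with the estimate of $\delta(\gamma)$ for the PML. Through \eqref{Zerr}, it is an error
estimate between $\mathscr B$ and $\mathscr B_{pml}$ that is uniform in the frequency.

\begin{theorem}\label{thmdtn}
Let $R$ be given by \eqref{R} with $\Sigma>0$. For $\Lambda\ge1$ and $\gamma=\Lambda^2/(4\Sigma\wL)$,
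\[
\delta(\gamma)\le Me^{-2\Lambda},\qquad M=\max\{1,4\Sigma\Lambda^{-3/2}\}.
\]
\end{theorem}

\begin{proof}
Let $s_1=\gamma$, and put $v=2\Sigma\tau/\Lambda>0$ and $\zeta=2\Sigma(y-\tau)\ge0$. Then
$2\wL\Rt\beta=\Lambda/v$ and $2\Sigma y=\Lambda v+\zeta$, so
\[
|R|=e^{-\Lambda(v+1/v)}e^{-\zeta}.
\]
The last inequality in \eqref{Yest} gives
\[
\frac{|Y|^2}{y^2}\le1+2\zeta\,\frac{16\Sigma^2}{\Lambda^3(2v)^3}
\le M^2\max\{1,(2v)^{-3}\}\,e^{2\zeta}.
\]
It remains to check that $\max\{1,(2v)^{-3/2}\}\le e^{\Lambda(v+1/v-2)}$. This is clear for
$v\ge1/2$. For $v<1/2$ it follows from
\[
\frac32\ln\frac1{2v}\le\frac34\Big(\frac1v-2\Big)\le\Lambda\Big(v+\frac1v-2\Big). \qedhere
\]
\end{proof}

The next two lemmas bound $\Err(T)$ from above and below in terms of $R$ alone.

\begin{lemma}\label{lemupper}
Assume {\rm(R1)} and $\delta=\delta(\gamma)<1/3$. Then $\Err(T)\le e^{\gamma T}\delta/(1-3\delta)$.
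\end{lemma}

\begin{proof}
Let $V=(\phi,\bm z)=U_{pml}-U$. Subtracting \eqref{red} from \eqref{redpml} gives
\begin{equation}\label{erreq}
a(\check V,\Phi)+\langle\beta\check\phi,q\rangle=\langle\check j,q\rangle,\qquad
\check j=-(Z-\beta)\check p_{pml}.
\end{equation}
By \eqref{Zerr}, $\|j\|_-\le\eta\|p_{pml}\|_+$. Take $\Phi=\check V$ in \eqref{erreq}, multiply
by $\bar s$, and integrate the real part over the line $s_1=\gamma$. In view of \eqref{coer} this
yields $\|\phi\|_+^2\le\|j\|_-\|\phi\|_+$. Therefore
\[
\|j\|_-\le\eta\big(\|p\|_++\|j\|_-\big),\qquad\text{that is,}\qquad
\|j\|_-\le\frac{\eta}{1-\eta}\|p\|_+ .
\]
Apply Lemma \ref{lemapriori} to \eqref{erreq}, whose boundary operator is that of the case $R=0$.
Together with Lemma \ref{lemrad} we obtain
\[
e^{-\gamma t}E[V](t)\le\frac{\|j\|_-}{\sqrt2}
\le\frac{\eta}{2(1-\eta)}\sup_{t'\ge0}E_{\Om^c}[U](t')
=\frac{\delta}{1-3\delta}\sup_{t'\ge0}E_{\Om^c}[U](t').
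\]
Finally, multiply $F$ by a smooth cutoff with values in $[0,1]$ that equals $1$ for $t\le T$ and
$0$ for $t\ge T+\epsilon$. By causality this changes neither solution on $[0,T]$. By
\eqref{energy}, the supremum is then at most
$\max_{[0,T]}E_{\Om^c}[U]+\int_T^{T+\epsilon}\|F\|\,dt$. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lemlower}
Assume {\rm(R1)} and {\rm(R2)}. If $2\wL/T<\theta<1$, then $\Err(T)\ge|r(\theta)|$.
\end{lemma}

\begin{proof}
We launch a wave packet just below $\G_h$ and observe its echo before it meets a scatterer.
Translate so that $h=0$. Choose $d>0$ so small that
\[
\{-3d<x_3<0\}\subset\Om_h\qquad\text{and}\qquad t_*:=2(\wL+d)/\theta<T .
\]

\emph{Step 1: the packets.} Let $|\xi_0|^2=1-\theta^2$ and $\bm k=(\xi_0,\theta)$. Let
$b\in C_0^\infty(\R^3)$ be supported in $\{-2d<x_3<-d\}$ with $2\|b\|_{L^2}^2=1$. For $\omega\ge1$ put
\[
A^+(x,t)=\omega^{-1}b(x-t\bm k)\,e^{i\omega(t-\bm k\cdot x)},\qquad
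A^-(x,t)=-r(\theta)A^+(\wx,2\wL-x_3,t).
\]
Write $\Box=\pa_t^2-\Delta$. Since $|\bm k|=1$, we have $\|\Box A^\pm\|_{L^2(\R^3)}=O(\omega^{-1})$.
The energy norms of $A^+$ and $A^-$ in $\R^3$ are $1+O(\omega^{-1})$ and
$|r(\theta)|+O(\omega^{-1})$. These bounds are uniform in $t$.

Take smooth $\chi^\pm:\R\to[0,1]$ with $\chi^+=0$ for $t\le d/2$, $\chi^+=1$ for $t\ge d$,
$\chi^-=1$ for $t\le t_*$, and $\chi^-=0$ for $t\ge t_*+d$. Both $\chi^\pm A^\pm$ are supported in
$\{x_3>-2d\}$, and $\chi^\pm A^\pm=A^\pm$ near $\G_h$. At time $t_*$ the packet $A^+$ lies in
$\{x_3>0\}$ and $A^-$ lies in $\{-d<x_3<0\}$. The source
\[
F=2(\chi^+)'\pa_tA^++(\chi^+)''A^+
\]
is supported in $\Om_h\times[d/2,d]$, so it is admissible.

\emph{Step 2: the exact solution.} The difference $U-(\chi^+A^+,\bm0)$ solves \eqref{weak}
with source $-\chi^+\Box A^+$. By \eqref{energy}, as $\omega\to\infty$,
\begin{equation}\label{step2}
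\max_{[0,T]}E_{\Om^c}[U]\to1,\qquad E[U](t_*)\to0 .
\end{equation}

\emph{Step 3: the PML solution.} Let $B$ be the restriction of $\chi^+A^++\chi^-A^-$ to $\Om_h$.
It is smooth and has compact support in $t>0$. The pair $(B,\bm0)$ satisfies \eqref{inhom} with
volume source $\Box B$ and boundary source $j=\pa_{x_3}B+Z(\pa_t)B$. Moreover
$\|\Box B-F\|_{L^1(0,t_*;L^2)}=O(\omega^{-1})$. By \eqref{delta0} we can fix $\gamma$ with
$\delta(\gamma)<1/3$. We show in Step 4 that $\|j\|_-\to0$. Lemma \ref{lemapriori} then gives
$E[U_{pml}-(B,\bm0)](t_*)\to0$, so $E[U_{pml}](t_*)\to|r(\theta)|$. With \eqref{step2} this proves
the lemma.

\emph{Step 4: the boundary residual.} Let $b_0$ and $b_1$ be the values of $b$ and $\pa_{x_3}b$
at $(\wx-t\xi_0,-\theta t)$. Their transforms decay rapidly in $(s_2,\xi)$ on $s_1=\gamma$.
In this step $\hat j$, $\beta$, $y$, $R$ and $Z$ are evaluated at $(s+i\omega,\xi-\omega\xi_0)$,
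while $\hat b_0$ and $\hat b_1$ are evaluated at $(s,\xi)$. On $\G_h$ the amplitude of $A^-$ is
that of $A^+$ delayed by $2\wL/\theta$ and shifted by $2\wL\xi_0/\theta$. Consequently
\begin{equation}\label{jhat}
\hat j=(1+R_\omega)\big(-i\theta\hat b_0+\omega^{-1}\hat b_1\big)
+\frac\beta\omega\,\frac{1+R}{1-R}\,(1-R_\omega)\,\hat b_0,
\end{equation}
where $R_\omega=r(\theta)\exp\big(-2\wL[i\omega\theta+(s+i\xi_0\cdot\xi)/\theta]\big)$. We also have
\begin{equation}\label{factor}
(\beta-i\omega\theta)(\beta+i\omega\theta)=2i\omega(s+i\xi_0\cdot\xi)+s^2+|\xi|^2 .
\end{equation}
For fixed $(s,\xi)$ and large $\omega$ we have $\It\beta>0$, so $|\beta+i\omega\theta|\ge\omega\theta$.
Then \eqref{factor} gives first $\beta-i\omega\theta=O(1)$, and next
\begin{equation}\label{betalim}
\beta=i\omega\theta+(s+i\xi_0\cdot\xi)/\theta+o(1).
\end{equation}
By (R2), $R-R_\omega\to0$. As $|R|,|R_\omega|\le e^{-2\wL\gamma}<1$, formula \eqref{jhat} shows that
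$\hat j\to0$ pointwise.

To dominate the integrand, put $n=|s|+|\xi|$. Both factors on the left of \eqref{factor} have
modulus at least $\Rt\beta$, and one of them has modulus at least $\omega\theta$. Hence
$\Rt\beta\cdot\max\{\Rt\beta,\omega\theta\}\le2\omega n+n^2$. Considering $\omega\ge n$ and
$\omega<n$ separately, we get $\Rt\beta\le3n/\theta$. By \eqref{Yest},
$y^{-1}\le\Rt\beta/\gamma\le3n/(\theta\gamma)$. Since also $|\beta|/\omega\le2+n$,
\[
y^{-1}|\hat j|^2\le C(1+n)^3\big(|\hat b_0|^2+|\hat b_1|^2\big)
\]
with $C$ independent of $\omega$. Dominated convergence gives $\|j\|_-\to0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $U$ solve \eqref{prob}, let $U_{pml}$ solve the PML problem \eqref{pml}, and let $\Err(T)$ be
the relative error \eqref{Err}. Put $\Lambda=4\Sigma\wL/T$.
\begin{itemize}
\item[\rm(i)] If $T\le2\wL$, then $\Err(T)=0$.
\item[\rm(ii)] If $T>2\wL$, then $\Err(T)\ge e^{-\Lambda}$.
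\item[\rm(iii)] Let $\Lambda\ge1$ and $M=\max\{1,T/(\wL\sqrt\Lambda)\}$. If $3Me^{-2\Lambda}<1$, then
\[
\Err(T)\le\frac{Me^{-\Lambda}}{1-3Me^{-2\Lambda}} .
\]
\end{itemize}
In particular, if $T>2\wL$ and $4\Sigma\ge(T/\wL)^3$, then
\begin{equation}\label{sharp}
e^{-4\Sigma\wL/T}\le\Err(T)\le\frac{e^{-4\Sigma\wL/T}}{1-3e^{-8\Sigma\wL/T}}
<1.002\,e^{-4\Sigma\wL/T}.
\end{equation}
\end{theorem}

\begin{proof}
For $T<2\wL$, combine Lemma \ref{lemupper} with \eqref{delta0} and let $\gamma\to\infty$. The case
$T=2\wL$ follows because the solutions are continuous in time. For (ii), use
Lemma \ref{lemlower} with $r(\theta)=e^{-2\Sigma\theta}$ and let $\theta\downarrow2\wL/T$.
For (iii), take $\gamma=\Lambda/T=\Lambda^2/(4\Sigma\wL)$. Since
$4\Sigma\Lambda^{-3/2}=T/(\wL\sqrt\Lambda)$, Theorem \ref{thmdtn} gives
$\delta(\gamma)\le Me^{-2\Lambda}$, and Lemma \ref{lemupper} applies with $e^{\gamma T}=e^\Lambda$.
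Under the hypotheses of \eqref{sharp} we have $\Lambda\ge(T/\wL)^2>4$, so $M=1$ and
$3e^{-2\Lambda}<0.0011$.
\end{proof}

Instabilities such as those found in \cite{BKW} are not excluded, but they become slow as the
absorption increases.

\begin{corollary}\label{corgrowth}
If $\Sigma\ge1$, then for all $t>0$,
\[
E[U_{pml}](t)\le\exp\Big(\frac{\ln^2(12\Sigma)}{16\,\Sigma\wL}\,t\Big)
\|\pa_tg\|_{L^1(0,t;L^2(\Om_h))}.
\]
\end{corollary}

\begin{proof}
Take $\Lambda=\frac12\ln(12\Sigma)>1$ in Theorem \ref{thmdtn}. Then $M<4\Sigma$, so
$\delta(\gamma)<1/3$. Apply Lemma \ref{lemapriori} with $j=0$.
\end{proof}

\begin{remark}\label{remnorm}
Integration in time and Korn's inequality give
\[
\max_{[0,T]}\big(\|p-p_{pml}\|_{H^1(\Om_h)}+\|\bm u-\bm u_{pml}\|_{H^1(\Om)^3}\big)
\le C(1+T)^2\Err(T)\,\|\pa_tg\|_{L^1(0,T;L^2(\Om_h))},
\]
where $C$ depends only on the elastic body. By \eqref{energy} and Lemma \ref{lemapriori}, both
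solutions depend continuously on $\pa_tg\in L^1(0,T;L^2(\Om_h))$. The upper bounds therefore extend
to all $g\in W^{1,1}(0,T;L^2(\Om_h))$ with $g|_{t=0}=0$. In \cite{WYZ}, three time derivatives of
$g$ are needed for an estimate in $L^2(0,T)$.
\end{remark}

\begin{remark}
For a general sound speed, replace $T$ by $cT$ and $\Sigma$ by $\Sigma/c$. The layer of \cite{WYZ}
has $\sigma=0$ and $\kappa=1+T\sigma_0((x_3-h)/L)^m$, so $\wL=L+\sigma_0LT/(m+1)$. By
Theorem \ref{main}, its error vanishes identically if and only if $2\wL\ge cT$. This holds for
every $T$ as soon as $\sigma_0L\ge(m+1)c/2$. If $2\wL<cT$, then $\Err(T)\ge1$. That layer
delays the echo without weakening it, whereas a layer with $\Sigma>0$ converges with coefficients
that need not be matched to $T$.
\end{remark}

\begin{remark}
Let $T>2\wL$ and $0<\epsilon<1$. By (ii), $\Err(T)\le\epsilon$ requires
$4\Sigma\wL\ge T\ln(1/\epsilon)$. By (iii), $4\Sigma\wL\ge T\ln(2T/(\wL\epsilon))$ suffices.
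A frequency shift $\alpha=\kappa+\sigma/(s+\nu)$ with a constant $\nu>0$ cannot improve the worst
case: its reflection coefficient satisfies (R1) and (R2) with the same $r$, so (ii) still holds.
\end{remark}

\begin{remark}
The scatterers enter the proofs only through three facts: $a_0$ and $a_2$ are Hermitian and
nonnegative, their sum is coercive, and $a_1$ is skew-Hermitian. The lower bound also uses a slab of
homogeneous fluid under $\G_h$. Theorem \ref{main} therefore remains true, with the corresponding
energy, if the fluid has a variable density and sound speed, bounded above and away from zero,
below such a slab.
\end{remark}

\section{Discretized layers and lateral truncation}\label{sec4}

\subsection{The optimal number of cells}

The exponent in \eqref{sharp} deteriorates like $1/T$. A layer designed at the discrete level can do
much better. Keep a buffer of fluid $\{h<x_3<h+L\}$ and attach to it $N$ linear elements in
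$x_3$, with midpoint quadrature and a Dirichlet condition at the last node \cite{GL}. Let the
$j$th element have the complex length $2/\ell_j$, where
\[
\ell_j=\tau_js+\nu_j,\qquad\tau_j>0,\quad\nu_j\ge0 .
\]
After the Fourier transform its element matrix is
\[
\frac{\ell_j}2\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
+\frac{\beta^2}{2\ell_j}\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
With $z_j=(\ell_j-\beta)/(\ell_j+\beta)$, this matrix maps $(1,z_j)$ to $\beta(1,-z_j)$ and $(z_j,1)$
to $\beta(-z_j,1)$. Each cell thus transmits waves in both directions without reflection and
multiplies them by $z_j$. The DtN operator is given by \eqref{Z} with
\[
R=e^{-2L\beta}\prod_{j=1}^Nz_j^2,
\]
and we define $U_{pml}$ by \eqref{redpml}. Since
$\Rt(\beta\bar\ell_j)=\tau_j|s|^2y+\nu_j\Rt\beta>0$, we have $|z_j|<1$. So (R1) and (R2) hold with
$\wL=L$ and
\[
r(\theta)=\prod_{j=1}^N\Big(\frac{\theta-\tau_j}{\theta+\tau_j}\Big)^2 .
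\]

Hagstrom and Warburton \cite{HW} showed that boundary conditions of this type need only
$O(\ln(1/\epsilon)\ln(T/L))$ auxiliary functions in a homogeneous medium, and the choice of $\nu_j$
below is theirs. Zolotarev's problem was applied to such layers in \cite{ADGK}. For a recent
stability result with variable coefficients and a sufficiently large exponential weight,
see \cite{LSVX}. The next theorem gives the error for the coupled problem, with a matching lower
bound. We use Zolotarev's classical result in the following form
(\cite[\S\S50--51]{Akh} and \cite[Section 3]{BT}): for $0<\theta_0<1$ there are
$\tau_1,\dots,\tau_N\in[\theta_0,1]$ such that
\begin{equation}\label{zol}
\max_{\theta_0\le\theta\le1}r(\theta)\le4\exp\big(-\pi^2N/\ln(4/\theta_0)\big).
\end{equation}

\begin{theorem}\label{thmcells}
Let $T>2L$, and let $\Err_N(T)$ be the infimum of $\Err(T)$ over all $\tau_j$ and $\nu_j$. Then
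\[
\Err_N(T)\ge\exp\big(-\pi^2N/\ln(T/(2L))\big).
\]
Let $0<\vartheta<1$, $Q=2T/(\vartheta L)$ and $K=\pi^2N/\ln Q$. If $6Q\le e^K$, then
\[
\Err_N(T)\le2Qe^{-(1-\vartheta)K}.
\]
\end{theorem}

\begin{proof}
We have $r\le1$ on $(0,\infty)$ and
\[
\int_0^\infty\ln r(\theta)\,\frac{d\theta}\theta
=-2N\int_0^\infty\ln\Big|\frac{1+x}{1-x}\Big|\frac{dx}x=-\pi^2N .
\]
So the mean of $\ln r$ over $(2L/T,1)$ with respect to $d\theta/\theta$ is at least
$-\pi^2N/\ln(T/(2L))$. The lower bound follows from Lemma \ref{lemlower}.

For the upper bound let $\theta_0=4/Q$ and $\gamma=\vartheta K/T$, so that $2L\gamma=K\theta_0$. Take
$\tau_j$ from \eqref{zol} and $\nu_j=\gamma(\tau_j^{-1}-\tau_j)$. On $s_1=\gamma$,
Lemma \ref{lembeta} gives
\[
\ell_j\pm\beta=(\tau\pm\tau_j)\Big(\frac\gamma{\tau\tau_j}\pm is_2\Big).
\]
Hence $\prod_j|z_j|^2=r(\tau)$, and by \eqref{Yest},
\[
\delta(\gamma)\le\sup_{0<\tau\le1}\tau^{-1}e^{-K\theta_0/\tau}r(\tau).
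\]
For $\tau\ge\theta_0$ this expression is at most $4\theta_0^{-1}e^{-K}$ by \eqref{zol}. For
$\tau<\theta_0$ it is at most $\theta_0^{-1}e^{-K}$, because $K\ge1$. Thus
$\delta(\gamma)\le Qe^{-K}\le1/6$, and Lemma \ref{lemupper} applies with $\gamma T=\vartheta K$.
\end{proof}

Take $\vartheta=1/\ln(T/L)$. The theorem shows that the least number of cells giving the accuracy
$\epsilon$ is
\[
N=\big(\pi^{-2}+o(1)\big)\ln(T/L)\,\ln(1/\epsilon)
\]
when $T/L\to\infty$ and $\ln(1/\epsilon)/\ln(T/L)\to\infty$.

\subsection{Truncation in the lateral directions}

Let $D\subset\R^2$ be a bounded Lipschitz domain with $\overline\Om\subset D\times\R$. Intersect all
fluid regions with $D\times\R$ and impose $p=0$ on the walls. Denote the exact and PML solutions in
this waveguide by $U^D$ and $U^D_{pml}$.

Replace the Fourier transform by the expansion in Dirichlet eigenfunctions of $D$, with eigenvalues
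$|\xi|^2$, and define $H^{\pm1/2}(\G_h)$ by this expansion. Apart from Lemma \ref{lemlower}, our
proofs use only Parseval's identity and inequalities for each fixed $\xi$. So
Theorem \ref{main}(i), (iii) and Corollary \ref{corgrowth} hold for $U^D$ and $U^D_{pml}$ with the
same constants. This covers heterogeneous waveguides. It also gives an error estimate on a bounded
computational domain, a question raised in the conclusion of \cite{WYZ}.

\begin{corollary}
Suppose that $\overline\Om$ and the support of $g$ lie in $\{|\wx|<b\}$, and that $D$ contains the
disc $\{|\wx|\le b+T/2\}$. Under the hypotheses of Theorem \ref{main}{\rm(iii)},
\[
\max_{[0,T]}E_{\Om_h\cap\{|\wx|<b\}}[U-U^D_{pml}]
\le\frac{Me^{-\Lambda}}{1-3Me^{-2\Lambda}}\,\|\pa_tg\|_{L^1(0,T;L^2(\Om_h))}.
\]
\end{corollary}

\begin{proof}
It suffices to show that $U=U^D$ in $\{|\wx|<b\}$ for $t\le T$. We use the local energy inequality
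for the wave equation, noting that no energy crosses $\G_f$ and that the fluxes through $\G$ cancel.
First, $U$ vanishes in $\{|\wx|>b+t\}$, which contains neither the source nor the body. So for
$t\le T/2$ it satisfies the condition on the walls and equals $U^D$. For $T/2\le t\le T$, the region
$\{|\wx|<b+T-t\}$ contains the body, lies in $D\times\R$, and shrinks with unit speed. The energy of
$U-U^D$ in this region is nonincreasing and is zero at $t=T/2$.
\end{proof}

\section{Conclusion}\label{sec5}

We have determined the worst-case error of planar perfectly matched layers for transient
acoustic-elastic interaction above a rough surface. It vanishes until the first echo can return,
and afterwards it is asymptotic to $e^{-4\Sigma\wL/T}$ for large absorption, independently of the
scatterers. The same two lemmas give the asymptotically optimal number of cells in a discretized
layer.

Some questions remain open. For $4\Sigma<(T/\wL)^3$ our bounds differ essentially by the factor
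$M\le T/\wL$, and we do not know whether it is needed. The lower bound uses sources of high
frequency, so a particular smooth source may have a smaller error. Finally, the lateral margin in
Section \ref{sec4} grows with $T$. Replacing it by absorbing layers with corners would require
assumptions on the surface far from the body, and is not treated here.

\appendix
\section{Laplace transform}

Let $X$ be a Hilbert space and $\gamma>0$. For $\phi:\R\to X$ vanishing for $t<0$, put
$\check\phi(s)=\int_0^\infty e^{-st}\phi(t)\,dt$. If $e^{-\gamma t}\phi$ and $e^{-\gamma t}\psi$ are
square integrable, Parseval's identity reads
\[
\frac1{2\pi}\int_\R\big(\check\phi(\gamma+is_2),\check\psi(\gamma+is_2)\big)_X\,ds_2
=\int_0^\infty e^{-2\gamma t}(\phi(t),\psi(t))_X\,dt .
\]
It holds equally for the pairing of $X$ with its dual. We denote by $\Sg(X)$ the space of
$\phi\in C^\infty(\R;X)$ that vanish for $t\le0$ and satisfy $e^{-\gamma t}\pa_t^k\phi\in L^2(\R;X)$
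for all $k\ge0$.

The Paley--Wiener theorem \cite[Theorem 1.8.3]{ABHN} states that a holomorphic $X$-valued function
on $\{s_1>\gamma\}$ is the transform of a function $\phi$ with $e^{-\gamma t}\phi\in L^2(0,\infty;X)$
if and only if its $L^2$ norms on vertical lines are uniformly bounded. We use two consequences.
First, a holomorphic function that is $O(|s|^{-k})$ in this half-plane for every $k$ is the transform
of an element of $\Sg(X)$; the transform of an admissible $F$ has this decay. Second, a holomorphic
operator-valued multiplier of polynomial growth is causal: if its argument vanishes for $t<t_0$,
then so does its value.

\end{document}
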